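# A SHORT PROOF OF A STRONG INVARIANCE PRINCIPLE FOR DEPENDENT RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

We give a short proof of Wu's strong invariance principle for stationary processes. One argument yields the first part of his theorem, under weaker hypotheses, and a corrected form of the second part. A counterexample shows that the second part is false as printed and that the power of the logarithm in our correction is the best possible.

**1. Introduction.** A strong invariance principle (SIP) couples a partial sum process with a Brownian motion so that the two paths stay close. For stationary processes a standard approach combines the martingale approximation of Gordin [9] with the embedding method of Strassen [15]. Wu [16] obtained nearly optimal rates in this way. For later developments see Dedecker, Doukhan and Merlevède [5], Cuny and Merlevède [4] and Cuny [3].

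Our goal is a simpler proof of the main result of [16], its Theorem 3. Two errors have to be controlled: the remainder of the martingale approximation and the fluctuation of the Brownian clock. We split each according to the lag of the projections, so that only one martingale is handled at a time. At a fixed lag the remainder is a difference of two moving sums, and Burkholder's inequality bounds its maximum directly. For the clock, one elementary supermartingale gives both the strong law and the iterated logarithm bound. Apart from textbook martingale inequalities and properties of Brownian motion, we use only the ergodic theorem and Skorokhod's embedding of a single random variable.

Wu's theorem has two parts. Part (i) is proved here in full. Part (ii) cannot be proved as printed, because Theorem 2 below is a counterexample to it. We prove two corrected versions, one keeping its rate and one keeping its hypotheses. In each the power of $\log n$ is sharp.

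Section 2 states the results and compares them with earlier work, and Section 3 treats causal processes. The SIP is proved in Section 4.1. The counterexample, which that proof does not use, is in Section 4.2.

Let $(\xi_i)_{i\in\mathbb Z}$ be a stationary and ergodic Markov chain and $X_i=g(\xi_i)$. A *stationary* sequence will always mean the shifts of a single random element, and filtrations are generated by shifts in the same way. We fix $2<q\le 4$; for $q>4$ the hypotheses on dependence and the rates in [16] are those for $q=4$. We use the following notation.

- $\mathcal F_k=\sigma(\xi_i,\ i\le k)$, $\mathcal F_{-\infty}=\bigcap_k\mathcal F_k$ and $\mathcal P_kZ=\mathbb E(Z|\mathcal F_k)-\mathbb E(Z|\mathcal F_{k-1})$.
- $\theta_j=\|\mathcal P_0X_j\|_q$, $\Theta_n=\sum_{j\ge n}\theta_j$ and $\alpha=1/2-1/q$.
- $D_k=\sum_{j\ge0}\mathcal P_kX_{k+j}$ and $\sigma=\|D_0\|_2$.
- $S_n=\sum_{k=1}^nX_k$, $M_n=\sum_{k=1}^nD_k$ and $R_n=S_n-M_n$.
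- $\chi_q(n)=n^{1/q}(\log n)^{1/2}$ for $q<4$, and $\chi_4(n)=n^{1/4}(\log n)^{1/2}(\log\log n)^{1/4}$.
- $\iota_q(n)=n^{1/q}(\log n)^{1/2+1/q}(\log\log n)^{2/q}$.
- $\mathbb B$ is a standard Brownian motion, and $C$ is a constant that may change between lines.

Throughout we assume

$$X_0\in L^q,\qquad \Theta_0<\infty,\qquad \mathbb E(X_0|\mathcal F_{-\infty})=0.\tag{1}$$

The last condition says that $X_0$ is the sum of its projections. It is used tacitly in [16] and cannot be omitted; see Remark 3.

**2. Main results.** Sections 2.1 and 2.2 contain the two estimates, and Section 2.3 contains the SIP.

2.1. *Martingale approximation.*

PROPOSITION 1. *Let $1\le s<q$. There is a constant $C=C(q,s)$ such that, for all $N\ge1$,*

$$\Big\|\max_{1\le n\le N}n^{-1/q}|R_n|\Big\|_s\le C\sum_{j=1}^Nj^{\alpha-1}\Theta_j.\tag{2}$$

REMARK 1. In [16] and [5] one first estimates $\|R_n\|_q$ and then passes to the maximum by dyadic chaining. Neither step is needed for (2). Decomposition by lags goes back to McLeish [14], and Wu applies it to $S_n$ in his Theorem 1(iii). Cuny [3] and Giraudo [8] combine it with weak-type maximal inequalities. Here we apply it to $R_n$, where the sum telescopes at each lag.

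2.2. *Laws of large numbers and of the iterated logarithm.*

PROPOSITION 2. *Let $1<p\le2$. For each $j\ge0$ let $(e_{j,k})_{k\in\mathbb Z}$ be stationary martingale differences, with respect to a filtration that may depend on $j$. Assume $\sum_j\|e_{j,0}\|_p<\infty$ and put $Y_k=\sum_je_{j,k}$. Then*

$$\sum_{k=1}^nY_k=\begin{cases}O_{\rm a.s.}(n^{1/p}),&p<2,\\ O_{\rm a.s.}(\sqrt{n\log\log n}),&p=2.\end{cases}$$

REMARK 2. The result is due in substance to Cuny [3], who points out that it can be used for SIPs with rates. He derives it from two separate maximal theorems, one for the Marcinkiewicz–Zygmund law and one for the law of the iterated logarithm. We obtain both cases from the single inequality (10) below. The supermartingale behind it is a variant of those of de la Peña, Klass and Lai [6], Bercu and Touati [1] and Delyon [7].

2.3. *Strong invariance principles.* Our condition on the conditional variances is

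$$\sum_{k=1}^\infty\|\mathcal P_0(D_k^2)\|_{q/2}<\infty,\qquad\mathbb E(D_0^2|\mathcal F_{-\infty})=\sigma^2.\tag{3}$$

THEOREM 1. *Assume (3) and, for some $b>0$,*

$$\Theta_n=O[n^{-\alpha}(\log n)^{b-1}].\tag{4}$$

*Then an extension of the probability space carries a standard Brownian motion $\mathbb B$ with*

$$S_n-\mathbb B(\sigma^2n)=O_{\rm a.s.}\big[\chi_q(n)+n^{1/q}(\log n)^b(\log\log n)^{2/q}\big].\tag{5}$$

COROLLARY 1. *The error $S_n-\mathbb B(\sigma^2n)$ can be made*

(i) *$O_{\rm a.s.}[\chi_q(n)]$ if $\Theta_n=O[n^{-\alpha}(\log n)^{-1}]$ and*

$$\sum_{k=1}^\infty\|\mathbb E(D_k^2|\mathcal F_0)-\sigma^2\|_{q/2}<\infty;\tag{6}$$

(ii) *$O_{\rm a.s.}[\iota_q(n)]$ if $\Theta_n=O[(n\log n)^{-\alpha}]$ and (3) holds;*

(iii) *$O_{\rm a.s.}[n^{1/q}(\log n)(\log\log n)^{2/q}]$ if $\Theta_n=O(n^{-\alpha})$ and (3) holds.*

PROOF. Condition (6) implies (3), because its terms tend to zero and $\|\mathcal P_0(D_k^2)\|_{q/2}\le2\|\mathbb E(D_k^2|\mathcal F_0)-\sigma^2\|_{q/2}$. Apply Theorem 1 with $b=1/4$, $b=1/2+1/q$ and $b=1$, respectively. $\square$

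Corollary 1(i) is Theorem 3(i) of [16]. Theorem 3(ii) of [16] asserts the rate in (ii) under the hypotheses of (iii). Since $1/2+1/q<1$, the case $b=1$ of the next theorem refutes that assertion.

THEOREM 2. *For every $b>0$ there is a process $X_k=g(\ldots,\varepsilon_{k-1},\varepsilon_k)$, with i.i.d. random elements $\varepsilon_k$, which satisfies (1), (4) and $D_k^2\equiv1$ and has the following property. For every $\beta<b$ and every coupling with a standard Brownian motion,*

$$\limsup_{n\to\infty}\frac{|S_n-\mathbb B(n)|}{n^{1/q}(\log n)^\beta}=\infty\qquad\text{almost surely}.$$

For this process (3) and (6) hold trivially. So the exponent $b$ in (5) cannot be lowered, and the factor $(\log n)^{-\alpha}$ in Corollary 1(ii) cannot be replaced by $(\log n)^{-\alpha'}$ with $\alpha'<\alpha$. The faulty step in [16] is the first sentence of the proof of part (ii). Under $\Theta_n=O(n^{-\alpha})$, the chaining used there gives only $\|\max_{k\le n}|R_k|\|_q=O(n^{1/q}\log n)$.

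REMARK 3. The conditions on $\mathcal F_{-\infty}$ in (1) and (3) hold whenever $\mathcal F_{-\infty}$ is trivial and $\mathbb EX_0=0$. In [16] the first enters through the expansion $S_n=\sum_k\mathcal P_kS_n$. The second enters through the same expansion of the conditional variances in part (ii); in part (i) it follows from (6). Without the first, even part (i) fails. For an irrational rotation all projections vanish, while the ergodic averages of a bounded function can converge arbitrarily slowly (Krengel [12]).

REMARK 4. Besides the two steps in Remark 1, the proof in [16] uses a coboundary decomposition, the martingale Marcinkiewicz–Zygmund law, Stout's law of the iterated logarithm, and its own strong laws for stationary processes. The martingale part can now be assembled from [3] and [4], Remark 2.9, but this relies on the maximal theorems mentioned in Remark 2. The proof in Section 4.1 uses none of these results. The embedding is Strassen's [15], and the fact that its times can be chosen stationary is noted in [4]. We include the construction for completeness.

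**3. Applications.** Let $\xi_k=(\ldots,\varepsilon_{k-1},\varepsilon_k)$ with i.i.d. $\varepsilon_k$, and let $X_0\in L^q$ have mean zero. Obtain $\tilde\xi_k$ from $\xi_k$ by replacing $\varepsilon_0$ with an independent copy. With $h(\xi_k)=\mathbb E(X_{k+1}|\mathcal F_k)$, put

$$\tilde\alpha_k=\|h(\xi_k)-h(\tilde\xi_k)\|_q,\qquad\tilde\beta_k=\|g(\xi_k)-g(\tilde\xi_k)\|_q.$$

Corollary 4 of [16] deduces the rate $\iota_q(n)$ from Theorem 3(ii) under the condition $\sum_k(\tilde\beta_k+k\tilde\alpha_k)<\infty$. That corollary remains true, with a better rate. Proposition 3 of [16] gives

$$\theta_k\le\tilde\alpha_{k-1},\qquad\|\mathcal P_0(D_k^2)\|_{q/2}\le C\Big(\tilde\beta_k+\sum_{i\ge k}\tilde\alpha_i\Big).$$

Hence $\Theta_n=O(1/n)$ and (3) holds, so Theorem 1 yields the rate $\chi_q(n)$. For causal processes the rate $o(n^{1/q})$ is available by other methods, under conditions on the physical dependence measures; see Liu and Lin [13] and Berkes, Liu and Wu [2].

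**4. Proofs.**

4.1. *The invariance principle.*

PROOF OF PROPOSITION 1. Put $d_{j,k}=\mathcal P_kX_{k+j}$. By (1), $X_k=\sum_{j\ge0}d_{j,k-j}$, while $D_k=\sum_{j\ge0}d_{j,k}$. Therefore $R_n=\sum_{j\ge1}R_{j,n}$, where

$$R_{j,n}=\sum_{k=1}^n(d_{j,k-j}-d_{j,k})=\sum_{k=1-j}^0d_{j,k}-\sum_{k=n-j+1}^nd_{j,k}.\tag{7}$$

Fix $j\ge1$. The $d_{j,k}$ are stationary martingale differences, so the inequalities of Doob and Burkholder ([10], Chapter 2) give, for all $a\in\mathbb Z$ and $l\ge1$,

$$\Big\|\max_{n\le l}\Big|\sum_{k=a+1}^{a+n}d_{j,k}\Big|\Big\|_q\le C\theta_j\sqrt l.\tag{8}$$

First consider $n\le m:=\min(j,N)$. Apply (8) to the first expression in (7) on each range $2^{r-1}<n\le2^r$ to get

$$\Big\|\max_{n\le m}n^{-1/q}|R_{j,n}|\Big\|_q\le C\theta_j\sum_{r\ge0:\,2^r<2m}2^{r\alpha}\le C\theta_jm^\alpha.$$

For $n>j$ use the second expression. The variables

$$V_l=\max_{lj<n\le(l+1)j}\Big|\sum_{k=n-j+1}^nd_{j,k}\Big|,\qquad l\in\mathbb Z,$$

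are identically distributed, and $\|V_l\|_q\le C\theta_j\sqrt j$ by (8). Put $V=\sup_{l\ge1}l^{-1/q}V_l$. Then

$$\mathbb P(V>t)\le\sum_{l\ge1}\mathbb P(V_1^q>lt^q)\le t^{-q}\|V_1\|_q^q,$$

so $\|V\|_s\le C\theta_j\sqrt j$. Hence $\sup_{n>j}n^{-1/q}|R_{j,n}|\le j^{-1/q}(V_{-1}+V)$ has $L^s$ norm at most $C\theta_jj^\alpha$. This range is needed only when $j<N$.

Summing over $j$, we find that the left side of (2) is at most

$$C\sum_{j\ge1}\theta_j\min(j,N)^\alpha=C\sum_{j=1}^N[j^\alpha-(j-1)^\alpha]\Theta_j\le C\sum_{j=1}^Nj^{\alpha-1}\Theta_j.\qquad\square$$

PROOF OF PROPOSITION 2. Let $\psi(x)=\min(|x|,x^2)$. Then

$$e^{x-\psi(x)}\le1+x+\psi(x).\tag{9}$$

For $|x|\le1$ this follows from $e^x\le1+x+x^2$. For $|x|>1$ the left side is at most $1$ and the right side is at least $1$.

Let $(x_k)$ be martingale differences, and write $\mathbb E_{k-1}$ for conditioning on their past. By (9), $\mathbb E_{k-1}e^{\pm x_k-\psi(x_k)}\le e^{\mathbb E_{k-1}\psi(x_k)}$. Thus, with $\Psi(x_k)=\psi(x_k)+\mathbb E_{k-1}\psi(x_k)$, both sequences $\exp\sum_{k=1}^n[\pm x_k-\Psi(x_k)]$ are positive supermartingales starting at $1$. By the maximal inequality,

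$$\Lambda=\sup_{n\ge0}\Big\{\Big|\sum_{k=1}^nx_k\Big|-\sum_{k=1}^n\Psi(x_k)\Big\}$$

satisfies $\mathbb P(\Lambda>t)\le2e^{-t}$, and so $\mathbb Ee^{\Lambda/2}\le3$.

After rescaling, write $Y_k=\sum_jw_je_{j,k}$ with $w_j>0$, $\sum_jw_j=1$ and $\|e_{j,k}\|_p=1$. Given constants $\lambda_k$, apply the last bound to $x_k=\lambda_ke_{j,k}$ and average over $j$. By convexity, the averaged $\Lambda$ satisfies

$$\Big|\sum_{k=1}^n\lambda_kY_k\Big|\le\Lambda+\sum_{k=1}^n\sum_jw_j\Psi(\lambda_ke_{j,k})\quad\text{for all }n,\qquad\mathbb Ee^{\Lambda/2}\le3.\tag{10}$$

If $p<2$, take $\lambda_k=k^{-1/p}$. Splitting the sum at $k=|y|^p$ gives $\sum_{k\ge1}\psi(k^{-1/p}y)\le C|y|^p$. So the right side of (10), with $n=\infty$, has finite mean. Summation by parts now gives

$$n^{-1/p}\Big|\sum_{k=1}^nY_k\Big|\le2\sup_l\Big|\sum_{k=1}^lk^{-1/p}Y_k\Big|<\infty\qquad\text{almost surely}.$$

If $p=2$, for each $i\ge2$ take all $\lambda_k$ equal to $\lambda=(2^{-i}\log i)^{1/2}$. The corresponding $\Lambda$ exceeds $4\log i$ with probability at most $3i^{-2}$. Since $\psi(x)\le x^2$, almost surely for all large $i$,

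$$\max_{n\le2^i}\Big|\sum_{k=1}^nY_k\Big|\le\frac{4\log i}{\lambda}+\lambda\sum_{k=1}^{2^i}v_k,\qquad v_k=\sum_jw_j(e_{j,k}^2+\mathbb E_{k-1}e_{j,k}^2).$$

The $v_k$ are stationary with mean $2$. By the ergodic theorem the right side is $O_{\rm a.s.}(\sqrt{2^i\log i})$. $\square$

We recall Skorokhod's embedding of one variable ([11], Chapter 14; [10], Appendix I). Let $\mu$ be a centered law with a finite $q$th moment. Draw a pair $I=(y,z)$ from the law

$$\mu\{0\}\delta_{(0,0)}+\Big(\int x^+d\mu\Big)^{-1}(z-y)\mathbf 1_{y<0<z}\,\mu(dy)\mu(dz),$$

omitting the second term if $\mu=\delta_0$. Run an independent Brownian motion $W$ until the first time $\tau$ at which it hits $y$ or $z$. Then

$$W(\tau)\sim\mu,\qquad\mathbb E\tau=\int x^2d\mu,\qquad\mathbb E\tau^{q/2}\le C\int|x|^qd\mu.\tag{11}$$

Adjoin i.i.d. uniform variables $(U_k)_{k\in\mathbb Z}$, independent of the chain, and put $\mathcal G_k=\mathcal F_k\vee\sigma(U_i,\ i\le k)$. The sequence $(\xi_k,U_k)$ is again ergodic.

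LEMMA 1. *Let $\sigma>0$. There are a standard Brownian motion $\mathbb B$ and a stationary, $(\mathcal G_k)$-adapted sequence $\tau_k\ge0$ in $L^{q/2}$ such that $\mathbb E(\tau_k|\mathcal G_{k-1})=\mathbb E(D_k^2|\mathcal F_{k-1})$ and $M_n=\mathbb B(T_n)$, where $T_n=\tau_1+\cdots+\tau_n$.*

PROOF. Let $\mu_k$ be the conditional law of $D_k$ given $\mathcal F_{k-1}$. On an auxiliary space draw $\mu$ with the law of $\mu_1$, embed it as above, and record $\omega=(I,W(\cdot\wedge\tau))$. Choose a measurable $f$ such that $f(\nu,x,U_1)$ has the conditional law of $\omega$ given $\mu=\nu$ and $W(\tau)=x$. Put

$$\omega_k=(I_k,W_k)=f(\mu_k,D_k,U_k),$$

and let $\tau_k$ be the duration of the path $W_k$. This sequence is stationary, and $W_k$ ends at $D_k$. Given $\mathcal G_{k-1}$, the variable $D_k$ has law $\mu_k$, so $\omega_k$ is distributed as the embedding of $\mu_k$. The assertions about $\tau_k$ follow from (11).

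In particular, given $\omega_1,\ldots,\omega_{k-1}$ and $I_k$, the path $W_k$ is a Brownian motion stopped on hitting a point of $I_k$. Now cut a single Brownian motion into successive pieces, drawing each $I_k$ from its conditional law given $\omega_1,\ldots,\omega_{k-1}$. By the strong Markov property, the resulting sequence has the law of $(\omega_k)_{k\ge1}$. Since $T_n\to\infty$ by the ergodic theorem, joining $W_1,W_2,\ldots$ end to end gives the required $\mathbb B$. $\square$

PROOF OF THEOREM 1. By (4), the right side of (2) is $O[(\log N)^b]$. Take $s=3q/4$ and $N_i=2^{2^i}$. Markov's inequality gives

$$\mathbb P\Big(\max_{n\le N_i}n^{-1/q}|R_n|>(\log N_i)^b\,i^{2/q}\Big)=O(i^{-3/2}).$$

For $N_{i-1}<n\le N_i$ we have $\log N_i\le2\log n$ and $i=O(\log\log n)$. Hence, by the Borel–Cantelli lemma,

$$R_n=O_{\rm a.s.}[n^{1/q}(\log n)^b(\log\log n)^{2/q}].\tag{12}$$

If $\sigma=0$, then $M_n=0$ and we are done. Otherwise apply Lemma 1. By (3),

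$$\tau_k-\sigma^2=[\tau_k-\mathbb E(\tau_k|\mathcal G_{k-1})]+\sum_{j\ge1}\mathcal P_{k-j}(D_k^2).$$

Each term on the right is a stationary martingale difference sequence in $k$, and their $L^{q/2}$ norms are summable. Proposition 2 with $p=q/2$ gives $T_n-\sigma^2n=O_{\rm a.s.}(a_n)$, where $a_n=\chi_q^2(n)/\log n$.

For each integer $K\ge1$ the reflection principle gives

$$\mathbb P\Big(\sup_{t\ge0:\,|t-\sigma^2n|\le Ka_n}|\mathbb B(t)-\mathbb B(\sigma^2n)|>2\sqrt{Ka_n\log n}\Big)\le4n^{-2}.$$

Applying the Borel–Cantelli lemma for every $K$, we obtain

$$M_n-\mathbb B(\sigma^2n)=\mathbb B(T_n)-\mathbb B(\sigma^2n)=O_{\rm a.s.}[\chi_q(n)].$$

Together with (12), this proves (5). $\square$

4.2. *The counterexample.* We superpose rarely active martingales on many time scales, a device used for another purpose in [8]. Each scale is activated only after the next larger one has produced a positive moving sum. The contributions of the scales then add up without cancellation.

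PROOF OF THEOREM 2. *Construction.* Let $\ell_r=4^rr!$. Since $\ell_{i+1}-\ell_i=(4i+3)\ell_i$,

$$\sum_{0\le i<r}(4i+3)\ell_i<\ell_r.\tag{13}$$

For $m\in\{2,4,8,\ldots\}$ put $H=H_m=\ell_{2m+1}$ and $h=h_m=H(\log H)^{b-1}$. Every $r\ge3$ lies in exactly one interval $(m,2m]$, and there $\log\ell_r\asymp\log H\asymp m\log m$.

Take mutually independent random signs $\rho_k$, standard normal variables $\eta_{m,k}$, and Bernoulli variables $\zeta_{m,k}$ with mean $H_m^{-q}$. Let $\varepsilon_k$ consist of all these variables with time index $k$, and put $\xi_k=(\ldots,\varepsilon_{k-1},\varepsilon_k)$.

An *$m$-run* starts at time $t$ if $\zeta_{m,t}=1$ and $\zeta_{m,t-1}=\cdots=\zeta_{m,t-H}=0$. From time $t+1$ it passes through stages $r=2m,2m-1,\ldots,m+1$ according to the following rules.

- A *trial* of stage $r$ occupies the next $\ell_r$ times. It succeeds if the sum of the $\eta_{m,k}$ over these times exceeds $\sqrt{\ell_r}/2$.
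- After a success the next stage begins at once. Success in stage $m+1$ completes the run.
- After a failure the run pauses for $3\ell_r$ times and tries again. After $r$ failures in stage $r$ it is abandoned.

Stage $r$ lasts at most $4r\ell_r$. By (13), the stages below $r$ together last less than $\ell_r$, and a whole run lasts less than $H-3\ell_{2m}$. Hence successive $m$-runs are separated by more than $3\ell_{2m}$. Given the past, each trial succeeds with probability greater than $1/4$.

For $m<r\le2m$ define

$$e_{r,k}=h\,\ell_r^{-1/2}\,\eta_{m,k}\,\mathbf 1\{k\text{ belongs to a trial of stage }r\}.$$

The indicator is $\mathcal F_{k-1}$-measurable, so these are stationary martingale differences. A run starts at a given time with probability at most $H^{-q}$, and its expected number of trials in stage $r$ is at most $4$. So the indicator has mean at most $4\ell_rH^{-q}$, and

$$\|e_{r,0}\|_q\le C\ell_r^{-\alpha}(\log\ell_r)^{b-1}.\tag{14}$$

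Let $\phi(x)=\min\{1,(3-x)^+\}$, and set

$$Z_{r,k}=\sum_{j\ge0}\phi(j/\ell_r)e_{r,k-j},\qquad X_k=\rho_k+\sum_{r\ge3}(Z_{r,k}-Z_{r,k-1}).$$

*The hypotheses.* We have

$$Z_{r,k}-Z_{r,k-1}=e_{r,k}-\ell_r^{-1}\sum_{2\ell_r<j\le3\ell_r}e_{r,k-j}.$$

By (14), the series defining $X_k$ converges in $L^q$ and has mean zero. The coefficients on the right sum to zero, so $D_k=\rho_k$. For $n\ge2$,

$$\Theta_n\le\sum_{r:\,3\ell_r\ge n}\|e_{r,0}\|_q=O[n^{-\alpha}(\log n)^{b-1}].$$

Since $\mathcal F_{-\infty}$ is trivial, (1) and (4) hold.

*A large increment.* Fix $m$, and let $t$ be the first positive time with $\zeta_{m,t}=1$. An $m$-run starts at $t$ and is completed, except with probability at most $H^{1-q}+\sum_{r>m}(3/4)^r$. Also $\mathbb P(t>H^q\log m)\to0$ as $m\to\infty$.

Suppose this run is completed at time $u\le t+H$, and let $m<r\le2m$. Earlier runs contribute nothing to $Z_{r,t}$ or $Z_{r,u}$; in particular $Z_{r,t}=0$. At time $u$ the failed trials of stage $r$ are at lags of at least $3\ell_r$, where $\phi$ gives weight $0$. The successful trial is at lags below $2\ell_r$, where the weight is $1$. Thus $Z_{r,u}>h/2$, and these $m$ scales contribute more than $mh/2$ to $S_u-S_t$.

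The other terms of $X_k$ form a stationary sequence $X_k'$, independent of $t$, with $\mathbb E|X_k'|\le C$. Since $mh/H\asymp(\log H)^b/\log m\to\infty$,

$$\mathbb E\sum_{k=t+1}^{t+H}|X_k'|\le CH=o(mh).$$

Put $n_m=2H^q\log m$. We have shown that, with probability tending to $1$,

$$S_u-S_t>mh/4\quad\text{for some integers }1\le t<u\le n_m\text{ with }u-t\le H.$$

By Fatou's lemma this occurs almost surely for infinitely many $m$.

For any standard Brownian motion, the probability that $|\mathbb B(u)-\mathbb B(t)|>H$ for some such pair is at most $2n_mHe^{-H/2}$, which is summable in $m$. Hence, under any coupling, almost surely

$$\max_{n\le n_m}|S_n-\mathbb B(n)|\ge mh/9\qquad\text{for infinitely many }m.$$

Finally, for $\beta<b$,

$$\frac{mh}{n_m^{1/q}(\log n_m)^\beta}\asymp\frac{(\log H)^{b-\beta}}{(\log m)^{1+1/q}}\to\infty,$$

which proves the theorem. $\square$

## REFERENCES

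[1] BERCU, B. and TOUATI, A. (2008). Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* **18** 1848–1869.

[2] BERKES, I., LIU, W. and WU, W. B. (2014). Komlós–Major–Tusnády approximation under dependence. *Ann. Probab.* **42** 794–817.

[3] CUNY, C. (2015). A compact LIL for martingales in 2-smooth Banach spaces with applications. *Bernoulli* **21** 374–400.

[4] CUNY, C. and MERLEVÈDE, F. (2012). Strong invariance principles with rate for "reverse" martingales and applications. arXiv:1209.3677.

[5] DEDECKER, J., DOUKHAN, P. and MERLEVÈDE, F. (2012). Rates of convergence in the strong invariance principle under projective criteria. *Electron. J. Probab.* **17**, no. 16, 1–31.

[6] DE LA PEÑA, V. H., KLASS, M. J. and LAI, T. L. (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* **32** 1902–1933.

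[7] DELYON, B. (2009). Exponential inequalities for sums of weakly dependent variables. *Electron. J. Probab.* **14** 752–779.

[8] GIRAUDO, D. (2015). Hölderian weak invariance principle under a Hannan type condition. arXiv:1503.02567.

[9] GORDIN, M. I. (1969). The central limit theorem for stationary processes. *Dokl. Akad. Nauk SSSR* **188** 739–741.

[10] HALL, P. and HEYDE, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press, New York.

[11] KALLENBERG, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York.

[12] KRENGEL, U. (1985). *Ergodic Theorems*. de Gruyter, Berlin.

[13] LIU, W. and LIN, Z. (2009). Strong approximation for a class of stationary processes. *Stochastic Process. Appl.* **119** 249–280.

[14] MCLEISH, D. L. (1975). A maximal inequality and dependent strong laws. *Ann. Probab.* **3** 829–839.

[15] STRASSEN, V. (1967). Almost sure behaviour of sums of independent random variables and martingales. *Proc. Fifth Berkeley Symp. Math. Statist. Probab.* **2** 315–343. Univ. California Press, Berkeley.

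[16] WU, W. B. (2007). Strong invariance principles for dependent random variables. *Ann. Probab.* **35** 2294–2320.
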